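\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{\bf An elementary proof of the short-wave instability of line solitons
of the hyperbolic nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pelinovsky, Ruvinskaya, Kurkina and Deconinck
that line solitons of the hyperbolic nonlinear Schr\"odinger equation have two quartets of
complex eigenvalues for every large transverse wave number. A power series in
$\sech^2 x$ reduces the problem to two linear algebraic equations. The radiation amplitude
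is then proportional to the determinant of an explicit product of $2\times2$ matrices, and
is therefore nonzero and exponentially small. The same product corrects the constant in the
asymptotic formula for the growth rate.
\end{abstract}

\section{Introduction}

A solitary wave that is stable in one dimension is often unstable in two, because
perturbations can vary along its crest \cite{ZR,KP}. We consider this effect for the
hyperbolic nonlinear Schr\"odinger (NLS) equation
\[
i u_t + u_{xx} - u_{yy} + 2|u|^2u = 0,
\]
the envelope equation of gravity waves on deep water. Write $u=e^{it}(\sech x+v+iw)$ with
real $v,w$, and linearize at the line soliton $v=w=0$. The modes
$(v,w)=(U(x),V(x))e^{i\rho y+\lambda t}$ satisfy
\begin{equation}\label{stab}
(L_+-\rho^2)U=-\lambda V,\qquad (L_--\rho^2)V=\lambda U,
\end{equation}
where $L_+=-\partial_x^2+1-6\sech^2x$ and $L_-=-\partial_x^2+1-2\sech^2x$.

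Zakharov and Rubenchik \cite{ZR} found an unstable eigenvalue for small $\rho$. Deconinck,
Pelinovsky and Carter \cite{DPC} computed the spectrum numerically and analyzed its
bifurcations at finite $\rho$. For large $\rho$, formal expansions of Alexeeva {\em et al.}
\cite[Appendix B]{ABSK} indicated that any growth rate is exponentially small. The theorem
that the instability persists for all large $\rho$ is due to Pelinovsky, Ruvinskaya, Kurkina
and Deconinck \cite{PRKD}. Theirs is the only earlier argument for it that we know. It couples
a Lyapunov--Schmidt decomposition to a radiation problem, solves the coupled system by the
fixed point and implicit function theorems, and ends with Fermi's Golden Rule.

The delicate point is to show that the amplitude $a$ of the radiation tail is not zero. In
\cite{PRKD}, $a$ is written as a Fourier integral of the unknown eigenfunction, which is then
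replaced by its limit as $\rho\to\infty$. The retained term is exponentially small, whereas
the discarded terms are only shown to be algebraically small. This step therefore needs a further
argument. In fact, as we shall see, it changes $a$ by a factor of about two.

We use instead the fact that the localized solution of the differential equations is a series
in powers of $\sech x$ whose coefficients obey a {\em two-term} matrix recurrence. The
eigenvalue is then the root of one scalar equation, and Cramer's rule gives $a$ in terms of the
product of the determinants of the recurrence matrices. No spectral projections, resolvents or
Fourier integrals are needed, and no result of \cite{PRKD} is used.

The ingredients have well-known sources. The scaling, the outgoing condition and the idea of
balancing growth against radiated flux are taken from \cite{PRKD}. The scalar equation is of
Evans function type, as in \cite{DPC}. The series is a matrix hypergeometric series, of a kind
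studied by Tirao \cite{T}, and reading connection data from the late coefficients of a Frobenius
series is a classical device \cite{SS}. That all orders of a perturbation expansion can contribute
to an exponentially small tail is familiar from the theory of nonlocal solitary waves \cite{PRG,AY}.

Section 2 states the results. Section 3 contains the whole proof of the instability theorem.
Section 4, on which that proof does not depend, evaluates the growth rate. Section 5 concludes.

\section{Main results}

As in \cite{PRKD}, put $\rho^2=1+\epsilon^{-2}$, $\lambda=i\omega\epsilon^{-2}$,
$\varphi=U+iV$ and $\psi=U-iV$. Then (\ref{stab}) becomes
\begin{equation}\label{main}
\begin{array}{l}
\left(-\epsilon^2\partial_x^2+\omega-1-4\epsilon^2\sech^2x\right)\varphi
-2\epsilon^2\sech^2x\;\psi=0,\\[2pt]
\left(-\epsilon^2\partial_x^2-\omega-1-4\epsilon^2\sech^2x\right)\psi
-2\epsilon^2\sech^2x\;\varphi=0.
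\end{array}
\end{equation}
This system is invariant under complex conjugation and under
$(\omega,\varphi,\psi)\mapsto(-\omega,\psi,\varphi)$. An eigenvalue $\omega$ in the open first
quadrant thus belongs to a quartet $\{\pm\omega,\pm\bar\omega\}$, and yields an instability
with growth rate $\epsilon^{-2}\Im\omega$.

Let $\nu=(\sqrt{17}-1)/2$, so that $\nu(\nu+1)=4$. For $j=0,1$ put
\[
\kappa_j=\nu-j,\qquad E_j=\kappa_j^2,\qquad \varphi_j=\tanh^jx\,\sech^{\kappa_j}x .
\]
The pairs $(-E_j,\varphi_j)$ are the two bound states of $L_0=-\partial_x^2-4\sech^2x$; we use
only these explicit formulas. Both $X\lesssim Y$ and $X=\OO(Y)$ mean that $|X|\le CY$ for all
small $\epsilon>0$, with $C$ independent of $\epsilon$.

\begin{theorem}\label{thm}
There are $\epsilon_0,c>0$ such that, for every $\epsilon\in(0,\epsilon_0)$, problem
(\ref{main}) has two quartets of complex eigenvalues with eigenfunctions in $H^2(\mathbb R)$,
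one for each $j\in\{0,1\}$. The member $\omega$ of the $j$th quartet that lies in the first
quadrant, and its suitably normalized eigenfunction, satisfy
\begin{equation}\label{bounds}
|\omega-1-\epsilon^2E_j|\lesssim\epsilon^4,\qquad
\|\varphi-\varphi_j\|_{L^2}\lesssim\epsilon^2,\qquad
\|\psi\|_{L^\infty}\lesssim\epsilon^2,
\end{equation}
and $0<\Im\omega\lesssim e^{-c/\epsilon}$.
\end{theorem}

This is Theorem 1 of \cite{PRKD}, with each bound in (\ref{bounds}) improved by one power of
$\epsilon$. The proof also leads to the growth rate.

\begin{proposition}\label{prop}
Let $p=\nu+2$. The eigenvalues in Theorem \ref{thm} satisfy
\begin{equation}\label{rate}
\frac{\Im\omega}{\epsilon^2}=\frac{\sigma^2}{\|\varphi_j\|_{L^2}^2}\,
\frac{2^{p+\frac32}\pi^2}{\Gamma(p)^2}\,\epsilon^{3-2p}e^{-\sqrt2\pi/\epsilon}
\,\bigl(1+\OO(\epsilon)\bigr),
\end{equation}
where, with $\mu_n=(\nu+2n)(\nu+2n+1)$,
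\[
\sigma=\prod_{n=1}^\infty\frac{(\mu_n-2)(\mu_n-6)}{\mu_n(\mu_n-4)}\approx0.49 .
\]
\end{proposition}

\section{Proof of Theorem \ref{thm}}

Fix $j\in\{0,1\}$. Let $\kappa$ range over the closed disc
$\Omega=\{|\kappa-\kappa_j|\le0.1\}$, and put
\[
\omega=1+\epsilon^2\kappa^2,\qquad
k=\sqrt{\kappa^2+2\epsilon^{-2}}=\sqrt2\,\epsilon^{-1}+\OO(\epsilon).
\]
Then $0.4<\Re\kappa<1.7$, $|\arg\kappa|<\pi/8$, and $|\Im k|\le0.1$ for small $\epsilon$.
For $\Psi=(\varphi,\psi)^\top$, problem (\ref{main}) reads
\begin{equation}\label{sys}
\Psi''+\sech^2x\,A\Psi=D\Psi,\qquad
A=\begin{pmatrix}4&2\\2&4\end{pmatrix},\quad D=\diag(\kappa^2,-k^2).
\end{equation}
We work on $x\ge0$. Put $B\Psi=\Psi'(0)$ if $j=0$, and $B\Psi=\Psi(0)$ if $j=1$. A solution with
$B\Psi=0$ extends to a solution on $\mathbb R$, which is even for $j=0$ and odd for $j=1$.

We shall obtain it by combining an outgoing solution $G$ with a localized solution $F$.
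Below, $e_1,e_2$ is the standard basis of $\mathbb C^2$. Estimates are uniform in
$\kappa\in\Omega$, $x\geq 0$ and the index $n$. ``Analytic'' means analytic in $\kappa$ inside
$\Omega$ and continuous on $\Omega$.

\begin{lemma}\label{lemG}
System (\ref{sys}) has a solution $G$ such that $BG$ is analytic and
\[
|G-e^{ikx}e_2|+|G'-ike^{ikx}e_2|\lesssim e^{-x},\qquad
BG=(ik)^{1-j}\begin{pmatrix}\OO(1)\\1+\OO(\epsilon)\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
This is the usual Jost solution, defined by the Volterra equation
\[
G(x)=e^{ikx}e_2-\int_x^\infty K(y-x)\sech^2y\,AG(y)\,dy,\qquad
K(t)=\diag\Bigl(\frac{\sinh\kappa t}{\kappa},\frac{\sin kt}{k}\Bigr).
\]
We have $\|K(t)\|+\|K'(t)\|\lesssim e^{1.7t}$ for $t\ge0$. The equation for $e^{-0.1x}G$ thus has
kernel $\OO(e^{-0.2y})$, so its $n$th iterated term is at most $C^n/n!$. Hence $G$ exists, is
analytic, and is $\OO(e^{0.1x})$. It follows that the integral and its derivative are
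$\OO(e^{-x})$. The second component of the integral is $\OO(\epsilon)$ because of the factor $1/k$.
\end{proof}

\begin{lemma}\label{lemF}
Put
\[
\xi=\frac{(\kappa+j)(\kappa+j+1)-4}{4(\kappa+1)},\qquad \eta=\frac{-2}{(\kappa+2)^2+k^2}.
\]
System (\ref{sys}) has a solution $F$ such that $F$ and $F'$ are $\OO(e^{-0.4x})$ for $x\ge1$, and
\begin{equation}\label{F}
|F-\tanh^jx\,\sech^\kappa x\;e_1|\lesssim(|\xi|+|\eta|)e^{-x},\qquad
BF=T\begin{pmatrix}\xi\\ \eta\end{pmatrix}.
\end{equation}
Here $T$ is an analytic $2\times2$ matrix which satisfies, for some $c>0$,
\begin{equation}\label{T}
\|T\|\lesssim1,\qquad |T_{11}|\gtrsim1,\qquad |T_{21}|\lesssim\epsilon,\qquad
0<|\det T|\lesssim e^{-c/\epsilon}.
\end{equation}
\end{lemma}

\begin{proof}
{\em The recurrence.} Let $m_n=\kappa+2n$, $M_n=(m_n+j)(m_n+j+1)$ and
$u_n=\tanh^jx\,\sech^{m_n}x$. Then $u_n''=m_n^2u_n-M_nu_{n+1}$, so
$F=\sum_{n\ge0}c_nu_n$ solves (\ref{sys}) term by term if
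\[
c_0=e_1,\qquad (m_{n+1}^2-D)\,c_{n+1}=(M_n-A)\,c_n .
\]
This gives $c_1=(\xi,\eta)^\top$ and $c_n=n^{j-3/2}Q_{n-1}\cdots Q_1c_1$, where
$Q_n=\diag(1,\beta_n)P_n$ and
\[
\beta_n=\frac{m_{n+1}^2}{m_{n+1}^2+k^2},\qquad
P_n=\Bigl(1+\frac1n\Bigr)^{\frac32-j}\diag(m_{n+1}^2-\kappa^2,\,m_{n+1}^2)^{-1}(M_n-A).
\]
The matrix $P_n$ does not depend on $\epsilon$. It equals $I+\OO(n^{-2})$, since
$M_n/m_{n+1}^2=1-(\frac32-j)/n+\OO(n^{-2})$. The eigenvalues of $A$ are $2$ and $6$, while
$|M_n|>6$ for $n\ge1$. Hence $\prod_{n\geq1}\det P_n$ and $\prod_{n\geq1}(P_n)_{11}$ have no zero
factor, and both are bounded and bounded away from zero on $\Omega$. Also, $m_{n+1}^2$ and $k^2$
lie in the sector $|\arg z|<\pi/4$, so their sum is at least as large in modulus as either one.
Therefore
\begin{equation}\label{beta}
0<|\beta_n|\le\min(1,Cn^2\epsilon^2).
\end{equation}

{\em The product.} For fixed $\epsilon$, the series $\sum|\beta_n-1|$ converges uniformly on
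$\Omega$. So $Q=\lim Q_n\cdots Q_1$ exists and is analytic, and
\[
\det Q=\prod_{n\ge1}\beta_n\prod_{n\ge1}\det P_n\ne0 .
\]
By (\ref{beta}), $|\beta_n|\le1$ for all $n$, and $|\beta_n|\le\frac12$ for
$n\le(2C)^{-1/2}\epsilon^{-1}$. Thus $|\det Q|\lesssim e^{-c/\epsilon}$.

Since $\|Q_n\|\le1+\OO(n^{-2})$, all partial products are bounded uniformly in $\epsilon$. The same
holds if we replace the lower left entries of the factors by zero. Doing so one factor at a time
makes the product upper triangular, and by (\ref{beta}) changes it by
$\OO\bigl(\sum_n\min(n^{-2},\epsilon^2)\bigr)=\OO(\epsilon)$. Hence
\begin{equation}\label{col}
Qe_1=\prod_{n\ge1}(P_n)_{11}\;e_1+\OO(\epsilon).
\end{equation}
This proves (\ref{T}) for $T=(-2)^{1-j}\sqrt\pi\,Q$.

{\em The sum.} We now know that $|c_n|\lesssim n^{j-3/2}|c_1|$ for $n\geq1$, and that
$n^{3/2-j}c_n\to Qc_1$. Put $s=\sech^2x$, so that $\tanh x=\sqrt{1-s}$. The series
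$F=u_0\sum c_ns^n$ converges for $x>0$. It defines a solution with the stated decay, which extends
smoothly to $x=0$ because (\ref{sys}) is linear. The Taylor coefficients of $(1-s)^{-1/2}$ are
positive and asymptotic to $(\pi n)^{-1/2}$. Comparison with them shows that
$\tanh^jx\sum_{n\ge1}n^{j-3/2}s^{n-1}$ is bounded, which gives the estimate in (\ref{F}). The same
comparison shows that
\[
\sqrt n\,b_n\to b\quad\Longrightarrow\quad \sqrt{1-s}\,\sum b_ns^n\to\sqrt\pi\,b
\quad\text{as } s\uparrow1 .
\]
For $j=1$ apply this to $F=\sech^\kappa x\sqrt{1-s}\sum c_ns^n$. For $j=0$ apply it to
$F'=-\sech^\kappa x\sqrt{1-s}\sum m_nc_ns^n$. In both cases $BF=Tc_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
We look for $\Psi=F+aG$ with $B\Psi=0$, that is,
\begin{equation}\label{match}
\xi\,Te_1+\eta\,Te_2+a\,BG=0 .
\end{equation}
Let $d_l=\det(Te_l,BG)$ for $l=1,2$. By the two lemmas,
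\begin{equation}\label{d}
d_1=(ik)^{1-j}\,T_{11}\,\bigl(1+\OO(\epsilon)\bigr),\qquad d_2/d_1=\OO(1).
\end{equation}
Since $BG\ne0$, equation (\ref{match}) can be solved for $a$ exactly when
$\xi+\eta\,d_2/d_1=0$. The term $\eta\, d_2/d_1$ is analytic and $\OO(\epsilon^2)$, and
\[
\xi=(\kappa-\kappa_j)\,\frac{\kappa-\kappa_j+\sqrt{17}}{4(\kappa+1)} .
\]
By Rouch\'e's theorem there is a root $\kappa\in\Omega$, and at this root
$|\kappa-\kappa_j|\lesssim|\xi|\lesssim\epsilon^2$. Taking the determinant of (\ref{match}) with
$Te_1$, we find
\begin{equation}\label{a}
a=-\frac{\eta\det T}{d_1},\qquad\text{so that}\qquad 0<|a|\lesssim e^{-c/\epsilon}.
\end{equation}
The two lemmas now give, for $x\ge0$,
\begin{equation}\label{shape}
\varphi=\tanh^jx\,\sech^\kappa x+\OO(\epsilon^2e^{-x}),\qquad
\psi=ae^{ikx}+\OO(\epsilon^2e^{-x}).
\end{equation}
Together with $|\kappa-\kappa_j|\lesssim\epsilon^2$, this proves the first two bounds in
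(\ref{bounds}).

It remains to find the sign and size of $\Im\kappa^2$. Consider the flux
\[
J(x)=\Im(\bar\varphi\varphi'+\bar\psi\psi')-\Re k\,|ae^{ikx}|^2 .
\]
We have $J(0)=-\Re k\,|a|^2$ because $B\Psi=0$. The behavior of $F$ and $G$ at infinity, with
$|\Im k|\le0.1$, gives $J(+\infty)=0$. Since $A$ is real and symmetric and
$\Im\kappa^2=\Im k^2=2\Re k\,\Im k$, system (\ref{sys}) gives
\[
J'=\Im\kappa^2\,\bigl(|\varphi|^2-|\psi|^2+|ae^{ikx}|^2\bigr).
\]
Integrating over $(0,\infty)$ and using (\ref{shape}), we obtain
\begin{equation}\label{flux}
\Re k\,|a|^2=\Im\kappa^2\,\Bigl(\tfrac12\|\varphi_j\|_{L^2(\mathbb R)}^2+\OO(\epsilon^2)\Bigr).
\end{equation}
By (\ref{a}), $\Im\omega=\epsilon^2\Im\kappa^2$ is positive and $\OO(e^{-c/\epsilon})$. In
particular $\Im k>0$, so (\ref{shape}) shows that $\|\psi\|_{L^\infty}\lesssim\epsilon^2$ and that
$\Psi\in L^2(\mathbb R)$. Then $\Psi\in H^2(\mathbb R)$ by (\ref{sys}). The quartets for $j=0$ and
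$j=1$ are distinct because $E_0\ne E_1$.
\end{proof}

\section{Proof of Proposition \ref{prop}}

We only have to evaluate the product hidden in (\ref{a}). By (\ref{col}) and (\ref{d}),
\[
(ik)^{1-j}a=(-2)^{1-j}\sqrt\pi\;\Pi\,\bigl(1+\OO(\epsilon)\bigr),\qquad
\Pi=-\eta\prod_{n\ge1}\frac{\det Q_n}{(P_n)_{11}},
\]
where
\[
\frac{\det Q_n}{(P_n)_{11}}=\Bigl(1+\frac1n\Bigr)^{\frac32-j}\frac{M_n}{m_{n+1}^2+k^2}\cdot
\frac{(M_n-2)(M_n-6)}{M_n(M_n-4)} .
\]
The product over $n\geq1$ of the last fractions is an analytic function $S(\kappa)$, independent
of $\epsilon$, with $S(\kappa_j)=\sigma$. Thus $S(\kappa)=\sigma+\OO(\epsilon^2)$. Put
$z_\pm=1+(\kappa\pm ik)/2$. Then
\[
\prod_{n=1}^{N-1}M_n=\frac{\Gamma(2N+\kappa+j)}{\Gamma(\kappa+j+2)},\qquad
\prod_{n=1}^{N}(m_n^2+k^2)=4^N\,\frac{\Gamma(N+z_+)\Gamma(N+z_-)}{\Gamma(z_+)\Gamma(z_-)} .
\]
Stirling's formula, applied as $N\to\infty$ with $\epsilon$ fixed, yields
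\[
\Pi=2S(\kappa)\lim_{N\to\infty}
\frac{N^{\frac32-j}\prod_{n=1}^{N-1}M_n}{\prod_{n=1}^{N}(m_n^2+k^2)}
=\frac{2^{\kappa+j}S(\kappa)}{\sqrt\pi}\,\frac{\Gamma(z_+)\Gamma(z_-)}{\Gamma(\kappa+j+2)} .
\]
Now let $k_0=\sqrt2/\epsilon$, so that $|\Im z_\pm|=k_0/2+\OO(\epsilon)$ and
$\Re(z_++z_-)=2+\kappa_j+\OO(\epsilon^2)$. For bounded real $x$ and large real $|y|$, Stirling's
formula gives
$|\Gamma(x+iy)|=\sqrt{2\pi}\,|y|^{x-1/2}e^{-\pi|y|/2}(1+\OO(|y|^{-1}))$. Hence, for both values of $j$,
\begin{equation}\label{amp}
|a|=\frac{2\pi\sigma}{\Gamma(p)}\,k_0^{\nu}\,e^{-\pi k_0/2}\bigl(1+\OO(\epsilon)\bigr).
\end{equation}
Substituting this in (\ref{flux}) gives (\ref{rate}). \hfill$\Box$

\medskip

For comparison, the Golden Rule step in \cite[Section 3]{PRKD} replaces $|a|$, to leading order, by
$k_0^{-1}\bigl|\int_{\mathbb R}\sech^2x\,\varphi_j\,e^{-ik_0x}dx\bigr|$. This equals the right side of
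(\ref{amp}) with $1$ in place of $\sigma$. But $\sigma<1$, since each of its factors lies in $(0,1)$.
The reason for the discrepancy is that the Fourier transform of $\sech^{m+2}x$ at $k$ is
$(m^2+k^2)/(m(m+1))$ times that of $\sech^mx$. A correction of size $\epsilon^2$ to the
eigenfunction can therefore contribute to $a$ at leading order. The exponential and the power of
$\epsilon$ in (\ref{rate}) agree with \cite[Proposition 2]{PRKD}, but the constants given there
should be replaced by those in (\ref{rate}).

\section{Conclusion}

The short-wave instability of the line soliton rests on two properties of an explicit recurrence.
None of its matrices is singular, so the localized mode must radiate. A number of order
$1/\epsilon$ of them have small determinants, so the radiation is exponentially weak. The flux
identity (\ref{flux}) converts these facts into a positive, exponentially small growth rate.

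We have not addressed the separate assertion in \cite[Proposition 1]{PRKD} that there are no
other eigenvalues. The product $Q$ also converges when $\epsilon$ is not small, and formula
(\ref{a}) gives the amplitude without subtracting nearly equal quantities. It may therefore be useful
for computing the growth rate in the range where direct discretization of (\ref{stab}) is difficult.

\end{document}
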